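# Subdiffusive roughening of a straight step

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughening of an initially straight step is analysed in the one-dimensional SOS model with conserved mass. Atoms detach with Arrhenius rates and reattach according to a diffusion kernel. For every symmetric kernel with a power-law symbol, the rescaled step is proved to converge to the solution of the linear Langevin equation. Its mean square displacement converges to an explicit finite-size scaling form. This establishes the laws $t^{1/4}$ for periphery diffusion and $t^{1/3}$ for terrace diffusion, with their amplitudes, and accounts for a maximum of the effective exponent seen in simulations.

## 1 Introduction

The meandering of a monoatomic step reveals how atoms are transported on a crystal surface. Langevin theories in the spirit of Mullins (1959) predict that the mean square displacement grows like $t^{1/2}$ for evaporation–condensation (EC), like $t^{1/4}$ for periphery diffusion (PD), and like $t^{1/3}$ for terrace diffusion (TD) (Bartelt et al. 1994, Khare and Einstein 1998). Blagojevic and Duxbury (1997, 1999) related the exponent to the kernel which describes where a detached atom returns.

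Selke and Bisani (1999) simulated straight and thermalized SOS steps and enumerated the kernel; see also Bisani and Selke (1999) and Szalma et al. (2000). For Arrhenius rates, Krug et al. (1995) computed the mobility and compared the continuum theory with simulated roughening; see also Marzuola and Weare (2013).

In these works the Langevin equation is postulated or tested numerically. Exact or rigorous results exist for Gaussian interfaces (Abraham and Upton 1989), for the deterministic limit of a model with real heights (Savu 2006), and for non-equilibrium fluctuations of second-order diffusive systems (Chang and Yau 1992, Jara and Menezes 2018, Landim and Sethuraman 2026). None of them applies to a straight SOS step with conserved mass. Its dynamics is of order up to four, does not preserve the ordering of steps, and obeys no logarithmic Sobolev inequality. Moreover, the initial relative entropy is proportional to the step length.

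Here we derive the Langevin description from the lattice model in this situation. The limiting formulas are the predicted ones. What is new is their proof, at every temperature, for PD, TD and all intermediate kernels.

## 2 Step Fluctuations

Let $h_x\in\mathbb Z$ be the step position at site $x$ of a ring of $L$ sites, and let $\eta_x=h_{x+1}-h_x$. The energy is $J\sum_x|\eta_x|$. Put

$$q=e^{-J/k_BT}\in(0,1),\qquad \chi=\frac{2q}{(1-q)^2}.$$

An atom leaves site $x$ at the Arrhenius rate $r_x=q^{2(n_x-1)}$, where $n_x$ counts the neighbours $y$ with $h_y\ge h_x$. It reattaches at $x+l$ with probability $P(l)=P(-l)$. With $e_x$ the unit vector at $x$, the generator is

$$\mathcal LF(h)=\sum_{x}\sum_{l\in\mathbb Z}r_xP(l)\,[F(h-e_x+e_{x+l})-F(h)].\tag{1}$$

We assume that $\lambda(p)=\sum_lP(l)(1-\cos pl)$ is positive for $0<|p|\le\pi$, and that

$$\lambda(p)\sim D|p|^\alpha\quad(p\to0),\qquad D>0,\quad 0<\alpha\le2.\tag{2}$$

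The step starts straight, $h(0)=0$, and $G(t)=\mathbb E\,h_x(t)^2$.

**Theorem.** *Let $z=2+\alpha$ and $\epsilon=\alpha^2/1000$. The following holds as $L\to\infty$.*

*(i) Uniformly in $t\ge L^{z-\epsilon}$,*

$$G(t)=(1+o(1))\,\frac{\chi L}{2\pi^2}\,\mathcal F(\theta),\qquad \mathcal F(\theta)=\sum_{m\ge1}\frac{1-e^{-\theta m^z}}{m^2},\qquad \theta=\frac{2D}{\chi}\Big(\frac{2\pi}L\Big)^zt.\tag{3}$$

*In particular, for $L^{z-\epsilon}\le t\ll L^z$,*

$$G(t)\sim\frac\chi\pi\,\Gamma\Big(1-\frac1z\Big)\Big(\frac{2Dt}{\chi}\Big)^{1/z}.\tag{4}$$

*(ii) The profiles $y\mapsto L^{-1/2}h_{\lfloor Ly\rfloor}(L^z\tau)$ converge in law in $L^2[0,1]$, jointly for finitely many $\tau$, to the periodic solution of*

$$\partial_\tau u=-\frac D\chi(-\partial_y^2)^{z/2}u+\sqrt{2D}\,(-\partial_y^2)^{\alpha/4}\xi,\qquad u(\cdot,0)=0,\tag{5}$$

*where $\xi$ is space-time white noise.*

Equation (3) is a scaling form of the type proposed by Family and Vicsek (1985). It saturates at $\chi L/12$. The proof is given in Sect. 3.

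### 2.1 Periphery Diffusion

For $P(\pm1)=1/2$ one has $\alpha=2$ and $D=1/2$, so that

$$G(t)\sim\pi^{-1}\Gamma(3/4)\,\chi^{3/4}\,t^{1/4}.$$

Selke and Bisani found a maximum of $a_{\rm eff}=d\ln G/d\ln t$ near 100 Monte Carlo steps for $L=10$, and near 1600 for $L=20$. They left its origin open. For the rates (1), such a maximum follows from (3).

The average of $a_{\rm eff}$ over $\ln t$ between $\theta$ and $2\theta$ tends to $\log_2[\mathcal F(2\theta)/\mathcal F(\theta)]$. The expansion $\mathcal F=\pi^2/6-e^{-\theta}-e^{-16\theta}/4-\dots$ gives:

| $\theta$ | $\mathcal F(\theta)$ | $\mathcal F(2\theta)$ | limiting average of $a_{\rm eff}$ |
|---|---|---|---|
| 1/8 | 0.729 | 0.862 | 0.24 |
| 1/2 | 1.038 | 1.277 | 0.30 |
| 2 | 1.510 | 1.627 | 0.11 |

Thus, for all large $L$, $a_{\rm eff}$ has a local maximum above $0.29$ at some $\theta\in(1/8,4)$. It arises because the longest wave keeps growing after the second one has saturated. Its time scales as $L^4$, which matches the observed factor 16. Its height does not decrease to $1/4$ with growing $L$, as Szalma et al. (2000) inferred from short steps with Metropolis rates.

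### 2.2 Terrace Diffusion

As in Bisani and Selke (1999), we take for $P$ the return law of an adatom to a straight step. The adatom starts in row $y=1$ and is absorbed in row $0$. It performs a reversible walk with conductances $\mathsf m_y>0$ within row $y$ and $\mathsf c_y>0$ between rows $y$ and $y+1$.

For Metropolis hops in the potential $A/y^2$ with perfect sticking, $\mathsf m_y=e^{-A/y^2}$, $\mathsf c_y=\min(\mathsf m_y,\mathsf m_{y+1})$ and $\mathsf c_0=\mathsf m_1$. We only need $\mathsf m_y,\mathsf c_y\to1$, and claim that

$$\lambda(p)\sim|p|/\mathsf c_0.$$

Let $\phi_y$ be the characteristic function of the horizontal displacement at absorption, starting from row $y$. Put $\varkappa^2=2(1-\cos p)$. Then $\phi$ is the unique bounded solution, with $\phi_0=1$, of

$$\mathsf c_y(\phi_{y+1}-\phi_y)+\mathsf c_{y-1}(\phi_{y-1}-\phi_y)=\varkappa^2\mathsf m_y\phi_y .$$

It therefore minimizes

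$$\sum_{y\ge0}\big[\mathsf c_y(\phi_{y+1}-\phi_y)^2+\varkappa^2\mathsf m_{y+1}\phi_{y+1}^2\big],$$

and the minimum is $\mathsf c_0(1-\phi_1)=\mathsf c_0\lambda(p)$.

The trial function $e^{-\varkappa y}$ gives the upper bound $\varkappa(1+o(1))$. For the lower bound, sum

$$\phi_y^2-\phi_{y+1}^2\le(1+1/\varkappa)\big[(\phi_{y+1}-\phi_y)^2+\varkappa^2\phi_{y+1}^2\big]$$

over $y\ge y_0$. Let $p\to0$, so that $\phi_{y_0}\to1$, and then let $y_0\to\infty$. This proves the claim.

The Theorem now gives

$$G(t)\sim\pi^{-1}\Gamma(2/3)\,(2\chi^2e^At)^{1/3}.$$

The potential changes only the prefactor, and does so exponentially, as the enumerations suggested. Kernels with tails $|l|^{-1-\alpha}$, $0<\alpha<2$, produce every exponent between $1/4$ and $1/2$.

## 3 Derivation of the Langevin Equation

The main task is to show that the step comes close to equilibrium before its long waves have moved. This is done in Sects. 3.2 and 3.3. Equilibrium estimates then apply.

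Several tools are borrowed:

- the martingale decomposition of the entropy (Lu and Yau 1993);
- a negative Sobolev norm as Lyapunov functional (see Grunewald et al. 2009);
- estimates by flows (Jara and Menezes 2018);
- norms with time-dependent exponent (Gross 1975) and exponential weight (Davies 1987).

Throughout, $L$ is large and the constants $c,C>0$ depend only on $q$ and $P$. Put

$$\delta=2z\epsilon/\alpha,\qquad t_0=L^{z-1-2\epsilon},\qquad t_1=L^{z-\delta},$$

so that $4\epsilon\le\delta\le0.008\,\alpha$.

### 3.1 Moving Atoms and Kinks

Let $\omega(j)=\frac{1-q}{1+q}q^{|j|}$, which has variance $\chi$. Let $\mu$ be the product law with marginals $\omega$ for $\eta\in\mathbb Z^L$. A step with prescribed $\sum h_x$ is determined by its increments, and we write $\mu(h)$ for their weight. Then $r_x=\mu(h-e_x)/\mu(h)$.

The dynamics of the increments is defined on all of $\mathbb Z^L$, where $h\pm e_x$ stands for the corresponding change of $\eta_{x-1}$ and $\eta_x$. It is reversible for $\mu$, with Dirichlet form

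$$\mathcal E(g)=\frac12\sum_h\mu(h)\sum_{x,l}P(l)\,(g_x-g_{x+l})^2,\qquad g_x=g(h+e_x).\tag{6}$$

Write $\hat h_p=L^{-1/2}\sum_xe^{-ipx}h_x$ for $p=2\pi m/L\in(-\pi,\pi]$. The operator $\mathcal A=1-P*$ has eigenvalues $\lambda(p)\asymp|p|^\alpha$, and is inverted on functions of zero mean.

Let $\rho_x=\omega(\eta_x-1)/\omega(\eta_x)$. It equals $1/q$ for $\eta_x>0$ and $q$ otherwise, and $\mu(\rho_x)=1$. Define

$$R_xv=r_x\,v(h-e_x),\qquad T_xv=\rho_x\,v(\eta-e_x),$$

where $T_x$ acts on functions of the increments. These are the $\mu$-adjoints of raising $h_x$ and of raising $\eta_x$. Substitution gives $T_{x-1}=R_xT_x$, hence

$$T_{x-1}-T_x=(R_x-1)T_x,\qquad T_0=\frac1n\sum_{x=1}^nT_x+\sum_{x=1}^n\frac{n+1-x}{n}(R_x-1)T_x.\tag{7}$$

**Lemma 1.** *Let $1\le n\le L/2$, $\bar\rho_y=n^{-1}\sum_{x=y+1}^{y+n}\rho_x$ and $W_y=\ln\bar\rho_y$.*

*(a) There are functions $v_2,\dots,v_{n+1}$ of $\eta_1,\dots,\eta_{n+1}$ such that*

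$$0\le v_x\le C/n,\qquad Q:=\sum v_x=1+O(1/n),\qquad\sum(R_x-1)v_x=W_0-W_1.$$

*(b) There are functions $u_2,\dots,u_{2n}$ of the increments such that*

$$0\le u_x\le C/n,\qquad\sum u_x=1,\qquad Z:=\sum(R_x-1)u_x=\frac{W_0-W_n}{n}+O(n^{-2}).$$

*Proof.* Let $\sigma=\sum_{x=1}^{n+1}\rho_x$ and $\sigma_x=\sigma-\rho_{x-1}-\rho_x$. Put

$$v_x=\rho_x\psi(\sigma_x),\qquad\psi(y)=\frac{\ln(y+q^{-1})-\ln(y+q)}{q^{-1}-q}.$$

Since $v_x=T_x\psi(\sigma_x)$ and $\rho$ takes only two values, (7) gives

$$(R_x-1)v_x=(\rho_{x-1}-\rho_x)\psi(\sigma_x)=\ln(\sigma-\rho_x)-\ln(\sigma-\rho_{x-1}).$$

The sum over $x$ telescopes to $W_0-W_1$. Taylor expansion gives

$$Q=1-\frac{\rho_1}\sigma+\frac1{\sigma^2}\sum_{x=2}^{n+1}\rho_x\Big(\rho_{x-1}+\rho_x-\frac{q+q^{-1}}2\Big)+O(n^{-2}).$$

This proves (a). It also shows that lowering $h_x$ changes $Q$ by $O(n^{-2})$ for $x\ge3$, and by $O(1/n)$ for $x=2$. Since $Q\ge q^2$ and $W_0-W_1=O(1/n)$, we obtain

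$$\sum(R_x-1)(v_x/Q)=W_0-W_1+O(n^{-2}).$$

Averaging $n$ consecutive translates of the family $v_x/Q$ gives (b). ∎

A translate of the family in (b) will be called a *reservoir of size $n$*. It occupies the corresponding translate of the sites $2,\dots,2n$.

### 3.2 A Static Inequality

Let

$$\Omega=\Big\{h:\sum h_x=0,\ \sum|\eta_x|\le C_0L\Big\},\qquad M(h)=\langle h,\mathcal A^{-1}h\rangle,$$

where $C_0$ will be fixed in Sect. 3.3.

**Proposition 2.** *Let $\nu$ be a translation-invariant probability on $\Omega$, and put $f=\nu/\mu$, $H=\nu(\ln f)$ and $\mathcal E=\mathcal E(\sqrt f)$. For $t_0\le t\le t_1$,*

$$\nu(\mathcal LM)\le-\frac{cH}{\ln^2L}+CL^{-\alpha\epsilon/8}\Big(t\,\mathcal E+\frac{\nu(M)}t\Big)+CL^{2+\epsilon}t^{-2/z}.\tag{8}$$

*Proof.* Put $s=H/L\ge0$, $I=\mathcal E/L$, and

$$\ell=\lfloor t^{1/z}\rfloor,\qquad n=\lceil\ell^2L^{-1-\epsilon}\rceil,\qquad N=\lceil\ln^2L\rceil,\qquad S=s+\ell^zI+1/\ell.$$

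Then

$$n\le\ell\le L^{1-\epsilon},\qquad nL/\ell^2\le2L^{-\epsilon},\qquad n^z\ge\ell^\alpha.\tag{9}$$

The last relation holds because $(z+2)(z-1-2\epsilon)>z^2(1+\epsilon)$.

*Step 1: consequences of the entropy inequality.* Let $F$ depend on $j$ consecutive increments. The entropy inequality, applied to the sum of $\lfloor L/j\rfloor$ independent translates, gives $\nu(F)\le2js+\ln\mu(e^F)$.

Take $F=cj(\bar\rho-1)^2$, for a window of length $j$, and use Hoeffding's inequality. Then take $F=cN\,1_{|\eta_0|\ge N}$. These choices give

$$\nu\big((\bar\rho-1)^2\big)\le C(s+1/j),\qquad\varpi:=\nu(|\eta_0|\ge N)\le Cs/N+1/L.\tag{10}$$

Next take $F=cX^21_{|X|\le C_0L}/L$ with $X=h_j-h_0$. Since $F\le c(1+C_0)\min(X^2/j,|X|)$, Bernstein's inequality gives $\ln\mu(e^F)\le\mu(Fe^F)\le Cj/L$. Hence $\nu(X^2)\le Cj(Ls+1)$.

The average of $j$ consecutive heights has a Fourier multiplier whose square is at most $C(j|p|)^{-\alpha}$. Comparing $h_0$ with this average, we get

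$$\nu(1+h_0^2)\le C\big(j^{-\alpha}\nu(M)/L+jLS\big),\qquad1\le j\le L.\tag{11}$$

*Step 2: transport of an atom.* Let $g=\sqrt f$, so that $\nu(R_xv)=\sum_h\mu(h)v(h)g_x^2$. Let $x,y$ be at distance at most $j$. Translation invariance, (6) and $|1-e^{ipj}|^2\le Cj^\alpha\lambda(p)$ give $\sum_h\mu(h)(g_x-g_y)^2\le Cj^\alpha I$. By Cauchy–Schwarz,

$$|\nu((R_x-R_y)v)|\le C(j^\alpha I)^{1/2}\,\nu\big(R_x(v^2)+R_y(v^2)\big)^{1/2}.\tag{12}$$

Suppose that $v$ does not depend on the heights at the sites of a reservoir of size $k$, lying within distance $Ck$ of $x$. Then

$$(R_x-1)v=\sum_y(R_x-R_y)(u_yv)+vZ.$$

By (12), (10) and Lemma 1(b),

$$|\nu((R_x-1)v)|\le C\mathcal J_k^{1/2}\,\nu\big(v^2+R_x(v^2)\big)^{1/2},\qquad\mathcal J_k=k^\alpha I+\frac{s+1/k}{k^2}.\tag{13}$$

Note that $\mathcal J_\ell=S/\ell^2$, so $nL\mathcal J_\ell\le2L^{-\epsilon}S$.

*Step 3: slope and large kinks.* Write $\bar\rho=\bar\rho_0$ and $W=W_0$ for the window of length $n$, and put

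$$U=\nu\big((1+|\eta_0|)W^2\big).$$

Let $|b(j)|\le C(1+|j|)$ and $b^*(j)=|b(j)|+|b(j-1)|$. Let $Y$ be either $1$ or $W$, and apply the second identity in (7) to $V=b(\eta_0)Y$.

The first sum equals $b(\eta_0)(\bar\rho Y+O(1/n))$. The second has the same $\nu$-mean as $(R_0-1)\Upsilon$, where $\Upsilon$ is the sum over $x$ of $\frac{n+1-x}nT_xV$ translated by $-x$.

The function $\Upsilon$ depends only on the increments in $[-n,n]$. On $\Omega$ we have $\sum_xb^*(\eta_x)\le CL$, so Cauchy–Schwarz gives

$$\Upsilon^2+R_0(\Upsilon^2)\le CL\sum_{x=1}^nb^*(\eta_{-x})\big(|Y_{-x}|+1/n\big)^2,$$

where $Y_{-x}$ is the translate of $Y$. Now (13), with $k=\ell$, yields

$$\big|\nu[(T_0b-b)Y]-\nu[b(\bar\rho-1)Y]\big|\le\frac Cn+C(L^{-\epsilon}S)^{1/2}\,\nu\big[b^*(|Y|+1/n)^2\big]^{1/2},\tag{14}$$

with $b$ and $b^*$ evaluated at $\eta_0$. We use this twice.

First take $Y=W$ and the Stein kernel $b(j)=\omega(j)^{-1}\sum_{i>j}i\,\omega(i)$. It satisfies $T_0b-b=\eta_0$ and $b(j)\asymp1+|j|$. Since $(\bar\rho-1)W\ge cW^2$,

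$$\nu(\eta_0W)\ge cU-C(L^{-\epsilon}S+1/n).\tag{15}$$

Second, take $Y=1$ and $b(j)=\operatorname{sgn}(j)(|j|-N)_+$, and put $B=\nu(|b|)$. Direct evaluation gives

$$T_0b-b\ge(1-q)|b|-q^{-1}1_{|\eta_0|\ge N},\qquad b^*\le2|b|+1_{|\eta_0|\ge N}.$$

Also $|\nu(b(\bar\rho-1))|\le C\sqrt{BU}$. Therefore

$$B\le C(\varpi+U+L^{-\epsilon}S+1/n).\tag{16}$$

*Step 4: the entropy.* Let $f_x=\mu(f\mid\eta_1,\dots,\eta_x)$, so that $H=\sum_{x=1}^L\mu\big(f_x\ln(f_x/f_{x-1})\big)$.

Any probability density $\phi^2$ with respect to $\omega$ satisfies $\ln^+\phi^2(j)\le C(1+|j|)$, and

$$\phi^2\ln\phi^2-\phi^2+1\le(\phi-1)^2(2+\ln^+\phi^2).$$

The Poincaré inequality for the two-sided geometric law gives

$$\omega((\phi-1)^2)\le2\operatorname{Var}_\omega\phi\le C\omega\big((\phi(\cdot+1)-\phi)^2\big).$$

Apply these facts to $\phi^2=f_x/f_{x-1}$, separating $|j|\le2N$ from $|j|>2N$. With $f_x^+=f_x(\eta+e_x)$, we obtain

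$$\mu\Big(f_x\ln\frac{f_x}{f_{x-1}}\Big)\le C\big(NK_x+B+1/L\big),\qquad K_x=\mu\Big(\frac{(f_x^+-f_x)^2}{f_x^++f_x}\Big).$$

Let $V=(f_x^+-f_x)/(f_x^++f_x)$, with $0/0=0$. Then

$$K_x=\nu((T_x-1)V)=\nu\big(V^2+T_x(V^2)\big).$$

Choose $n'\le k\le(L-x)/3$ and apply (7) at site $x$ with window $n'$. As $V$ depends only on $\eta_1,\dots,\eta_x$, the first sum is $\bar\rho_xV$. To each term of the second sum apply (13), with a reservoir on the sites $x+n'+2,\dots,x+n'+2k$. The norm appearing in (13) is at most $CK_x^{1/2}$. Consequently

$$K_x\le C\big(\nu((\bar\rho_x-1)^2)+n'^2\mathcal J_k\big).$$

There are three cases.

- If $L-x\ge3\ell$, take $n'=n$ and $k=\ell$. Then $K_x\le C(U+L^{-\epsilon}S)$.
- If $3\le L-x<3\ell$, take $n'=k=\lfloor(L-x)/3\rfloor$. By (10), $K_x\le C(S+1/k)$.
- For the last three sites, $K_x\le1+1/q$.

Sum over $x$ and insert (9), (10) and (16). The term $Cs/N$ is absorbed on the left, leaving

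$$s\le C\ln^2L\,\big(U+L^{-\epsilon}S+1/n\big).\tag{17}$$

*Step 5: the drift of $M$.* From (1) and $\sum h_x=0$,

$$\mathcal LM=-2\sum_xr_xh_x+2(1-1/L)\sum_xr_x\le-2\sum_x(R_x-1)h_x.$$

By Lemma 1(a),

$$(R_1-1)h_1=h_1(W_0-W_1)+(R_1-1)\big((1-Q)h_1\big)+\sum_{x=2}^{n+1}(R_1-R_x)(v_xh_1).$$

The first term has mean $\nu(\eta_0W)$, by translation invariance. Bound the second by (13) with $k=\ell$, and the third by (12). Using $n^z\ge\ell^\alpha$, their means are at most

$$C\,\nu(1+h_0^2)^{1/2}\big(n^{-2}\mathcal J_\ell+n^\alpha I\big)^{1/2}\le C\,\nu(1+h_0^2)^{1/2}\big(n^\alpha\ell^{-z}S\big)^{1/2}$$

in absolute value. By (11) with $j=\lceil nL^{\epsilon/2}\rceil$, and by (9), this is at most

$$CL^{-\alpha\epsilon/8}\Big(S+\frac{\nu(M)}{Lt}\Big).$$

Now use (15) to bound $\nu(\eta_0W)$ below by $U$, and (17) to bound $U$ below by $s$. The part of the error proportional to $s$ is absorbed in $cs/\ln^2L$. Since $L/\ell\le L/n\le CL^{2+\epsilon}t^{-2/z}$, (8) follows. ∎

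### 3.3 Approach to Equilibrium

Let $\mathbb P$ be the law of the increments of the initially straight step, and $\mathbb P_\mu$ that of the stationary process. We have $\mathbb P\le\mu(0)^{-1}\mathbb P_\mu\le e^{CL}\mathbb P_\mu$.

The law $\omega$ has exponential tails, and the total jump rate is at most $CL$. We can therefore fix $C_0$ so that the step leaves $\Omega$ before $t_1$ with probability at most $e^{-L}$. For the same reason,

$$\mathbb E\Big(\sum_x|\eta_x(t)|\Big)^k\le C_kL^k\quad\text{for all }k\text{ and }t.\tag{18}$$

**Proposition 3.** *One has $\mathbb E\,M(h(t_1))\le CL^{z-\epsilon}$. Every event $\mathcal B$ depending on the increments from time $t_1$ onwards satisfies*

$$\mathbb P(\mathcal B)\le e^{-L}+C\,\mathbb P_\mu(\mathcal B)^{L^{-2\delta}}.\tag{19}$$

*Proof.* Let $f$ now be the density at time $t$ of the process killed on leaving $\Omega$. It is translation invariant, vanishes outside $\Omega$, and solves $\partial_tf=\mathcal Lf$ in $\Omega$. For $0<\beta(t)\le1$ and $0<\gamma(t)\le2L^{-z}$, put

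$$\Phi=\mu\big(f^{1+\beta}e^{\gamma M}\big),\qquad g^2=f^{1+\beta}e^{\gamma M}/\Phi,\qquad\nu=g^2\mu.$$

Let $H=\nu(\ln g^2)$ and $\mathcal E=\mathcal E(g)$. Then $\nu(\ln f)\le H+\ln^+\Phi$.

A prime will denote the value after a jump. For $\zeta=e_{x+l}-e_x$,

$$M'-M=2\langle\mathcal A^{-1}h,\zeta\rangle+\langle\zeta,\mathcal A^{-1}\zeta\rangle,\qquad\langle\zeta,\mathcal A^{-1}\zeta\rangle\le CL^\alpha.$$

On $\Omega$ we have $M\le CL^{z+1}$, so $\gamma|M'-M|\le1$ for every jump into or out of a state of $\Omega$. Moreover, $\sum_{x,l}P(l)\langle\mathcal A^{-1}h,\zeta\rangle^2=2M$ and $\sum_{x,l}P(l)\langle\zeta,\mathcal A^{-1}\zeta\rangle\le2L$. Hence

$$\Xi:=\sum_{x,l}r_xP(l)(M'-M)^2\le C(M+L^{z-1}).$$

Put $\varphi=f^{(1+\beta)/2}$. The weighted inequality of arithmetic and geometric means gives

$$(1+\beta)f^\beta(f'-f)\le f'^{1+\beta}-f^{1+\beta}-\beta(\varphi'-\varphi)^2.$$

We also have

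$$(g'-g)^2\le2\Phi^{-1}e^{\gamma M}(\varphi'-\varphi)^2+C\gamma^2g'^2(M'-M)^2.$$

Multiply the first inequality by $e^{\gamma M}$, sum both over all jumps, and use reversibility. This gives

$$\frac{d}{dt}\ln\Phi\le\dot\beta\,\nu(\ln f)+\dot\gamma\,\nu(M)+\gamma\,\nu(\mathcal LM)-\beta\mathcal E+C\gamma^2\nu(\Xi).\tag{20}$$

*For $t\le t_0$,* take $\beta=L^{-1-\epsilon}$ and $\gamma=L^{-z}(2-t/t_0)$. Then $\ln\Phi(0)=-\beta\ln\mu(0)\le CL^{-\epsilon}$.

Reversibility and Cauchy–Schwarz give $\nu(\mathcal LM)\le\sqrt{2\mathcal E\nu(\Xi)}$. So the right side of (20) is at most

$$\dot\gamma\,\nu(M)+C\gamma^2\beta^{-1}\big(\nu(M)+L^{z-1}\big).$$

The coefficient of $\nu(M)$ is negative, since $\gamma^2/\beta\le4L^{-\epsilon}|\dot\gamma|$. The rest integrates to $O(1/L)$. Thus $\ln\Phi(t_0)\le CL^{-\epsilon}$.

*For $t_0\le t\le t_1$,* take

$$\beta=L^{-1-\epsilon}+\frac{t-t_0}{L^z\ln^3L},\qquad\gamma=L^{-z}(t_0/t)^{1/\ln L}.$$

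Then $\gamma\ge e^{-2}L^{-z}$ and $\beta\ge tL^{-z}/\ln^3L$. Insert (8) into (20). The coefficients of $H$, $\mathcal E$ and $\nu(M)$ are, respectively,

$$\dot\beta-\frac{c\gamma}{\ln^2L},\qquad C\gamma tL^{-\alpha\epsilon/8}-\beta,\qquad\frac\gamma t\Big(CL^{-\alpha\epsilon/8}+C\gamma t-\frac1{\ln L}\Big).$$

All three are negative for large $L$. What remains is

$$\frac d{dt}\ln\Phi\le L^{-z}\ln^+\Phi+CL^{2+\epsilon-z}t^{-2/z}.$$

Because $z>2$, the last term integrates to at most $CL^{\epsilon-\alpha\delta/z}=CL^{-\epsilon}$. Gronwall's inequality gives $\ln\Phi(t_1)\le CL^{-\epsilon}$.

The surviving mass $w=\mu(f)$ at time $t_1$ is at least $1-e^{-L}$. Jensen's inequality gives

$$\gamma\,\mu(fM)/w\le\ln\Phi-2\ln w.$$

The killed paths contribute negligibly to $\mathbb EM$, by (18). This proves the first claim.

Finally, $\mu(f^{1+\beta})\le\Phi\le C$ and $\beta/(1+\beta)\ge L^{-2\delta}$ at time $t_1$. The Markov property and Hölder's inequality give (19). ∎

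### 3.4 The Fourier Modes

Put $\Lambda=L^{3\delta}$ and $\alpha_*=\min(\alpha,1)$. Call an event *rare* if its $\mathbb P_\mu$-probability is at most $L^Ce^{-c\Lambda}$.

By (19), a rare event referring to times $\ge t_1$ has $\mathbb P$-probability smaller than every power of $L$. By (18), it can be neglected in the second moments below, uniformly in time.

*Linearizing the drift.* With $j=\eta_{x-1}$ and $j'=\eta_x$, define

$$d_x=\frac1{\omega(j)\omega(j')}\sum_{i\ge1}(j-j'+2i)\,\omega(j+i)\,\omega(j'-i).$$

Then $(R_x-1)d_x=\eta_{x-1}-\eta_x$. Multiplying by $\eta_{x-1}$ and averaging shows that $\mu(d_x)=\chi$.

The same sum taken over all $i\in\mathbb Z$ vanishes by antisymmetry. We may therefore use the range $i\ge1$ when $j\ge j'$, and the range $i\le0$ otherwise. On the chosen range, $|j+i|+|j'-i|\ge|j|+|j'|$. It follows that $|d_x|\le C(1+|j|+|j'|)^2$.

The variables $\tilde d_x=1-d_x/\chi$ are centred and 1-dependent under $\mu$. Truncating at $|\eta_x|\le\Lambda$ and using Hoeffding's inequality shows that, for any fixed weights $w_x$,

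$$\Big|\sum_xw_x\tilde d_x\Big|\le\Lambda^3\|w\|_2\quad\text{outside a rare event}.\tag{21}$$

Fix $p\ne0$ and put $\chi_x=L^{-1/2}e^{-ipx}$. Since $\mathcal Lh=-\mathcal Ar$,

$$d\hat h_p=-\kappa_p\hat h_p\,dt-\lambda(p)\sum_x(R_x-1)(\chi_x\tilde d_x)\,dt+d\mathcal N_p,\qquad\kappa_p=\frac{2(1-\cos p)\lambda(p)}\chi.\tag{22}$$

The martingales $\mathcal N_p$ have jumps of size at most $2L^{-1/2}$, and brackets

$$d\langle\mathcal N_p,\overline{\mathcal N_{p'}}\rangle=\big(\lambda(p)+\lambda(p')-\lambda(p-p')\big)\,\frac1L\sum_xr_xe^{-i(p-p')x}\,dt.\tag{23}$$

Outside a rare event, the spatial average in (23) is $\delta_{pp'}+O(\Lambda L^{-1/2})$.

*The middle term of (22).* Split the ring into two halves. For $i=1,2$, let $Q_i$ be the sum of $\chi_x\tilde d_x$ over half $i$. Let $u^{(i)}$ be a reservoir of size $\lfloor L/10\rfloor$ in the middle of the other half, with associated function $Z_i$. Put

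$$c_x=\chi_x\tilde d_x-\sum_iQ_iu^{(i)}_x.$$

Then $\sum c_x=0$. As $Q_i$ does not depend on the heights in its reservoir,

$$\sum_x(R_x-1)(\chi_x\tilde d_x)=\sum_xR_xc_x+\sum_iQ_iZ_i.$$

Outside a rare event, $|Q_i|\le\Lambda^3$ and $|Z_i|\le\Lambda L^{-3/2}$.

Let $\phi=\mathcal A^{-1}c$ and $w=\mathcal A^{-1}(e_x-e_{x+l})$. By (21) and $\|u^{(i)}\|_2\le CL^{-1/2}$, outside a rare event we have, for all $x$ and $l$,

$$|\phi_x-\phi_{x+l}|=|\langle w,c\rangle|\le C\Lambda^3L^{-1/2}\|w\|_2.$$

Furthermore,

$$\sum_lP(l)\|w\|_2^2=\frac2L\sum_{p'\ne0}\frac1{\lambda(p')}\le CL^{\alpha-\alpha_*}\ln L.$$

So the set

$$\mathcal G=\Big\{\sum_lP(l)|\phi_x-\phi_{x+l}|^2\le\Lambda^7L^{\alpha-\alpha_*-1}\ \text{ for all }x\Big\}$$

has a rare complement. The bounded function $\mathcal V=\sum_xR_x(c_x1_{\mathcal G})$ equals $\sum_xR_xc_x$ outside a rare event.

For $\mu(g^2)=1$,

$$\mu(\mathcal Vg^2)=\frac12\sum_h\mu(h)1_{\mathcal G}\sum_{x,l}P(l)(\phi_x-\phi_{x+l})(g_x^2-g_{x+l}^2).$$

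Since $\sum_h\mu(h)g_x^2=\mu(r_xg^2)\le q^{-2}$, Cauchy–Schwarz gives

$$|\mu(\mathcal Vg^2)|^2\le C\Lambda^7L^{\alpha-\alpha_*}\mathcal E(g).$$

We use the Feynman–Kac bound (Kipnis and Landim 1999, Appendix 1, Sect. 7): for bounded real $F_s$,

$$\mathbb E_\mu\exp\int F_s(\eta(s))\,ds\le\exp\int\sup_{\mu(g^2)=1}\big[\mu(F_sg^2)-\mathcal E(g)\big]\,ds.$$

It shows that, under $\mathbb P_\mu$, the real and imaginary parts of

$$\lambda(p)\int_{t_1}^te^{-\kappa_p(t-s)}\mathcal V\,ds$$

are sub-Gaussian, with variance parameter $C\Lambda^7L^{\alpha-\alpha_*}\lambda(p)/p^2$. A deviation of $\Lambda^{1/2}$ standard units is rare.

Solve (22) from time $t_1$, and treat the remaining part of the middle term by Minkowski's inequality. For $0<|m|\le\Lambda^2$, where $L^\alpha\lambda(p)\le C\Lambda^4$, we find

$$\hat h_p(t)=\int_{t_1}^te^{-\kappa_p(t-s)}d\mathcal N_p+e^{-\kappa_p(t-t_1)}\hat h_p(t_1)+\mathcal R_p,\qquad\mathbb E|\mathcal R_p|^2\le\frac{C\Lambda^{12}L^{-\alpha_*}}{p^2}.\tag{24}$$

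*Proof of the Theorem.* Let $t=L^z\tau$ with $\tau\ge L^{-\epsilon}$, so that $t_1/t\to0$. We have $G=L^{-1}\sum_{p\ne0}\mathbb E|\hat h_p|^2$. There are three errors.

- *Short waves.* By Bernstein's inequality, $|\hat\eta_p|^2>\Lambda$ is rare. Hence $\mathbb E|\hat h_p|^2\le C\Lambda/p^2$, and the modes $|m|>\Lambda^2$ contribute at most $CL/\Lambda\le CL^{1-\epsilon}$.
- *Remainders.* The $\mathcal R_p$ contribute at most $CL^{1+36\delta-\alpha_*}\le CL^{1-\epsilon}$.
- *The state at time $t_1$.* By Proposition 3, the second term in (24) contributes at most

$$L^{-1}\max_p\big(\lambda(p)e^{-2\kappa_p(t-t_1)}\big)\,\mathbb E M(h(t_1))\le CL^{1-\epsilon}\tau^{-\alpha/z}.$$

By (23), the stochastic integral in (24) has second moment

$$(1+o(1))\,\frac{\chi}{2(1-\cos p)}\big(1-e^{-2\kappa_p(t-t_1)}\big).$$

By (2), $2\kappa_p(t-t_1)=(1+o(1))\,\theta|m|^z$, uniformly for $|m|\le\Lambda^2$. Summation gives the right side of (3), up to a tail of order $L/\Lambda^2$.

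This main term is at least $cL\min(1,\tau)^{1/z}$. Since $1+\alpha=z-1$, each error is smaller by a factor of at most $CL^{-\epsilon/z}$. The triangle inequality in $L^2$ proves (3). A Riemann sum gives $\mathcal F(\theta)\sim\Gamma(1-1/z)\theta^{1/z}$ as $\theta\to0$, which proves (4).

For (ii), fix finitely many $m$. The martingales $L^{-1}\big(\mathcal N_p(L^z\tau\vee t_1)-\mathcal N_p(t_1)\big)$ have vanishing jumps. By (23), their brackets converge in probability to $2D|2\pi m|^\alpha\tau\,\delta_{mm'}$. The martingale central limit theorem (Ethier and Kurtz 1986, Theorem 7.1.4) then gives convergence to complex Brownian motions.

By (24), the modes $L^{-1}\hat h_p(L^z\tau)$ converge to Ornstein–Uhlenbeck processes started at zero, with rates $D|2\pi m|^z/\chi$. These are the Fourier coefficients of the solution of (5).

The estimates above bound the total second moment of the rescaled modes with $|m|>K$ by $C/K+o(1)$. This gives convergence in $L^2[0,1]$. ∎

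## 4 Summary

For an initially straight SOS step with Arrhenius detachment, the linear Langevin equation has been derived from the microscopic dynamics, at every temperature and for every kernel satisfying (2). The mean square displacement obeys the scaling form (3). It contains the laws $t^{1/4}$ for PD and $t^{1/3}$ for TD with exact amplitudes, the saturation due to the finite length, and the maximum of the effective exponent for PD. An adatom potential $A/y^2$ affects only the amplitude.

The result concerns long periodic steps at times $t\ge L^{z-\epsilon}$. It does not cover the limit $L\to\infty$ at fixed time, pinned ends, or EC. Nor does it cover the Metropolis rates of the simulations cited above, since Step 5 uses that the hopping rate depends only on the site which the atom leaves.
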